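\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Percolation on icosahedral quasicrystals]{Percolation on icosahedral quasicrystals:\\ Sharp phase transition and Lifshits tails}
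\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Bernoulli bond percolation on a class of cut-and-project graphs with reflection symmetries. It contains the edge graphs of all icosahedral Ammann--Kramer tilings of $\RR^3$. Our main result is that the phase transition is sharp. All graphs in the hull have the same critical probability. Below it, the cluster-size distribution decays exponentially, uniformly over the hull. Above it, percolation occurs in every sufficiently thick two-dimensional slab. Consequently, the Laplacian on the percolation subgraphs has a Lifshits tail throughout the subcritical phase, and has none in the supercritical phase. For these graphs, this solves a problem raised by M\"uller and Richard.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of Bernoulli percolation rests on the sharpness of its phase transition. On $\ZZ^d$, the cluster-size distribution decays exponentially for every subcritical parameter \cite{Men,AB,AN}, and for every supercritical parameter there is percolation in a two-dimensional slab \cite{GM}. The first statement extends to quasi-transitive graphs \cite{AV}, see also \cite{DT}. Supercritical sharpness has recently been proved on all transitive graphs \cite{DERST}. These works use automorphisms to compare different parts of the graph.

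The edge graph of a quasiperiodic tiling has no translational symmetries. Hof \cite{Hof} showed that ergodicity can replace them in some arguments: for almost every tiling, the critical probability takes the same value and there is at most one infinite cluster. M\"uller and Richard \cite{MR} proved Lifshits tails for the percolation Laplacian on aperiodic graphs whenever the cluster-size distribution decays exponentially. They verified this decay for $p<1/(d_{\max}-1)$, where $d_{\max}$ is the maximal degree, and left its extension up to criticality open. In the plane, Grimmett and Manolescu \cite{GMan} analysed critical percolation on isoradial graphs, including aperiodic ones. Their edge probabilities are dictated by the angles, and their method is specific to two dimensions.

The obstacle to sharpness is that rare patterns could be much better connected than typical ones. They could then carry long open paths, on all scales, at parameters for which a typical tiling does not percolate. Our main result, Theorem~\ref{main}, excludes such an intermediate phase for a class of graphs that we call \emph{mirror quasicrystals}. It provides the analogues of both the Menshikov--Aizenman--Barsky theorem and the Grimmett--Marstrand theorem, for every graph in the hull. The class contains the Ammann--Kramer tiling \cite{KN}, the standard model of a three-dimensional quasicrystal. We know of no earlier sharpness result for a quasiperiodic tiling of $\RR^3$. The spectral consequences are drawn in Theorem~\ref{spectral}.

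The proof has three steps, none of which uses planarity.

\emph{(i) \; Move walks through the quasicrystal.}
When the window of the cut-and-project scheme is shifted, the graph changes by flips along hyperplanes. In a mirror quasicrystal, each flip amounts to a reflection of the whole graph. A walk therefore survives a flip if one reflects the part between its first and last visit to the hyperplane, however often it crosses in between. This allows us to cut a long walk into boundedly many pieces and reassemble it elsewhere (Lemmas~\ref{link} and~\ref{hairpin}). Folding paths in local mirrors is a familiar idea on Sierpi\'nski carpets and Coxeter boundaries \cite{BB,BoK}.

\emph{(ii) \; Turn rearrangements into probability estimates.}
Lemma~\ref{chain} shows that a rearrangement has bounded cost after a small increase of $p$. It combines the edge splitting of van den Berg and Kesten \cite{BK} with sprinkling as in \cite{GM}. An iterated estimate on pivotal edges, in the spirit of Menshikov \cite{Men}, then produces arbitrarily distant vertices that are connected with probability bounded away from zero.

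\emph{(iii) \; Remove bottlenecks.}
If slabs do not percolate, a renormalisation argument and Friedgut's junta theorem \cite{Fri} show that such a connection can be blocked by boundedly many edges (Lemma~\ref{block}). On the other hand, each of these edges can be bypassed almost without loss (Lemma~\ref{bypass}). This contradiction proves the theorem.

Section~\ref{sec:graphs} introduces mirror quasicrystals. Sections~\ref{sec:walks} and~\ref{sec:est} carry out steps (i) and (ii). Section~\ref{sec:main} contains the main results and step (iii), except for the proof of Lemma~\ref{bypass}, which is given in Section~\ref{sec:bypass}.

\section{Cut-and-project graphs with mirrors}\label{sec:graphs}

For background on cut-and-project sets we refer to \cite[Ch.~7]{BG}. We write $B_r(x)$ for the closed Euclidean ball, and $G\wedge B$ for the subgraph induced by the vertices of $G$ in $B$.

Let $d\ge2$, let $M$ be a subgroup of $\RR^d$, and let $x\mapsto x^*$ be an injective homomorphism $M\to\RR^d$ such that $\{(x,x^*):x\in M\}$ is a lattice in $\RR^{2d}$. Let $W\subset\RR^d$ be a compact convex polytope with non-empty interior, and let $S=-S\subset M\setminus\{0\}$ be finite. For a \emph{phase} $\gamma\in\RR^d$, the graph $G_\gamma$ has vertex set
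\[
\{x\in M: x^*\in\gamma+W\},
\]
and two vertices are adjacent if their difference lies in $S$. We put $l:=\max_{x\in S}|x|$.

The hyperplanes $x^*-\aff\Phi$, with $x\in M$ and $\Phi$ a facet of $W$, are called \emph{singular}. A phase is \emph{regular} if it lies on none of them. The symbol $G_\gamma$ is used only for regular phases. The \emph{hull} $X$ is the closure of the set of translates of these graphs in the local topology, as in \cite[Sect.~2]{MR}. It is compact by finite local complexity. Every $G\in X$ is a translate of a local limit of graphs $G_{\gamma_j}$ with convergent phases $\gamma_j$.

A unit vector $\alpha$ is a \emph{root} if the orthogonal reflection $s$ along $\alpha$ preserves $M$ and $S$, and if $(sx)^*=s^*x^*$ on $M$ for an orthogonal reflection $s^*$ that preserves $W$. Let $\alpha^*$ be a unit normal of $s^*$, and put $M_\alpha:=M\cap\RR\alpha$. For $t\in M_\alpha$, the maps
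\[
\sigma x:=sx+t,\qquad \sigma^*y:=s^*y+t^*
\]
are reflections in affine hyperplanes, which we call a \emph{mirror} and its \emph{dual mirror}. Let $\Gamma$ be the group generated by all these $\sigma$. It contains the translations by $M_\alpha$. Each $g\in\Gamma$ has a dual isometry $g^*$, and
\begin{equation}\label{covariance}
gG_\gamma=G_{g^*\gamma}.
\end{equation}

\begin{definition}\label{def:mirror}
These data define a \emph{mirror quasicrystal} if the following hold.
\begin{enumerate}
\item[(M1)] There is $\lambda>1$ with $\lambda M=M$ and $(\lambda x)^*=\pm\lambda^{-1}x^*$, with a fixed sign.
\item[(M2)] Every facet of $W$ lies in a dual mirror.
\item[(M3)] There are orthonormal roots $\alpha_1,\dots,\alpha_d$, and the roots that are orthogonal to none of them span $\RR^d$.
\item[(M4)] Every $G\in X$ is connected.
\end{enumerate}
\end{definition}

\begin{examples}
(i) \emph{The Ammann--Kramer tiling.} Let $\tau=(1+\sqrt5)/2$, and let $e_1,\dots,e_6$ be the cyclic permutations of $(0,\pm1,\tau)$. Put $M=\sum_i\ZZ e_i$ and $S=\{\pm e_i\}$. Let $*$ replace $\sqrt5$ by $-\sqrt5$, and let $W=\sum_i[-\frac12,\frac12]e_i^*$, a rhombic triacontahedron. Then $X$ consists of the edge graphs of the Ammann--Kramer tilings by rhombohedra \cite{KN,BG}, so (M4) holds.

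The set $S$ is the vertex set of an icosahedron, and $\sqrt5\,e_i$ is the sum of the five neighbours of $e_i$. Hence (M1) holds with $\lambda=2+\sqrt5$. The fifteen reflections of the icosahedron give roots. Among them are the coordinate vectors and $\frac12(\pm\tau^{-1},\pm\tau,\pm1)$, which proves (M3). All facets of $W$ are equivalent under the dual symmetries, and one of them lies in the plane $y_1=\tau$. This is the dual mirror for $t=(2-2\tau,0,0)\in M$. Thus (M2) holds.

(ii) \emph{The Ammann--Beenker tiling.} Take $M=\ZZ[\zeta]$ with $\zeta=e^{i\pi/4}$, the star map $\zeta\mapsto\zeta^3$, the set $S$ of powers of $\zeta$, and the octagon $W=\sum_{j=0}^3[-\frac12,\frac12]\zeta^j$. The conditions hold with $\lambda=1+\sqrt2$ and the reflections $z\mapsto\zeta^j\bar z$.

(iii) In both examples, $S$ may be replaced by any larger finite set that is invariant under the reflections.
\end{examples}

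From now on we fix a mirror quasicrystal, on which all constants may depend. Its vertex sets are Delone sets. By (M4), the set $S$ spans $\RR^d$. So there are finitely many roots, and the elements of $\Gamma$ have finitely many linear parts. Put $M_0:=M_{\alpha_1}\oplus\dots\oplus M_{\alpha_d}$.

\begin{lemma}\label{facts}
There is $\kappa\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] For $a,b\in\RR^d$ and $\ell>0$, there is $t\in M_0$ with $|t-a|\le\ell$ and $|t^*-b|\le\kappa/\ell$. If $a\in\RR\alpha$ and $b\in\RR\alpha^*$ for a root $\alpha$, one can take $t\in M_0\cap M_\alpha$.
\item[(ii)] At most $\kappa(1+\rho\rho')$ mirrors meet a given ball of radius $\rho$ and have a dual mirror that meets a given ball of radius $\rho'$.
\item[(iii)] For given $a,a',\gamma,\gamma',\ell$, the number of $g\in\Gamma$ with $|ga-a'|\le k\ell$ and $|g^*\gamma-\gamma'|\le k/\ell$ is bounded in terms of $k$ alone.
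\item[(iv)] Every singular hyperplane $x^*-\aff\Phi$ is the dual of a unique mirror, and this mirror meets $B_\kappa(x)$.
\item[(v)] For every $r$ there is $r'$ such that, for all $G\in X$ and $a\in\RR^d$, any two vertices in $B_r(a)$ are connected in $G\wedge B_{r'}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x-sx\in M_\alpha$ for all $x\in M$, the pairs $(t,t^*)$ with $t\in M_\alpha$ form a lattice in $\RR\alpha\times\RR\alpha^*$. Hence $M_0$ has finite index in $M$. The lattices belonging to $M$, $M_0$, $M_\alpha$ and $M_0\cap M_\alpha$ are invariant under $(t,t^*)\mapsto(\lambda t,\pm\lambda^{-1}t^*)$. A power of this map reduces (i)--(iii) to the case $\ell,\rho\in[1,\lambda]$, where they hold because lattices are relatively dense and uniformly discrete.

For (iv), let $\Phi$ lie in the dual mirror given by $t\in M_\alpha$. Then $x^*-\aff\Phi$ is the dual mirror given by $x-sx-t$, and the corresponding mirror has distance $|t|/2$ from $x$. Uniqueness follows from the injectivity of $*$. Part (v) follows from (M4) and the compactness of $X$.
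\end{proof}

\section{Rearrangements of walks}\label{sec:walks}

This section is deterministic. Diameters and distances are Euclidean.

\begin{definition}
Let $\pi$ be a walk in $G_\gamma$, let $\gamma'$ be regular, and let $x',y'\in\RR^d$. Cut $\pi$ at vertices into consecutive pieces $\pi_1,\dots,\pi_j$, and choose $g_1,\dots,g_j\in\Gamma$. The \emph{gaps} are the distances from $x'$ to the start of $g_1\pi_1$, from the end of each $g_i\pi_i$ to the start of the next, and from the end of $g_j\pi_j$ to $y'$.

We speak of a \emph{formal $k$-copy} of $\pi$ at scale $\ell$ from $x'$ to $y'$ if $j\le k$, all gaps are at most $k$, and
\[
g_i\pi_i\subset B_{k\ell}(x'),\qquad |g_i^*\gamma-\gamma'|\le k/\ell\qquad\text{for all }i.
\]
It is a \emph{$k$-copy in $G_{\gamma'}$} if, in addition, every $g_i\pi_i$ is a walk in $G_{\gamma'}$.
\end{definition}

The next lemma is the only place where (M2) is needed.

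\begin{lemma}\label{transport}
For every $k$ there is $k'$ such that, for $\ell\ge k'$, a walk with a formal $k$-copy at scale $\ell$ from $x'$ to $y'$ also has a $k'$-copy in $G_{\gamma'}$ at scale $\ell$ from $x'$ to $y'$.
\end{lemma}

\begin{proof}
By \eqref{covariance}, each $g_i\pi_i$ is a walk in $G_{g_i^*\gamma}$, and we treat these walks separately. So let $\pi$ be a walk in $G_\gamma$ of diameter at most $D:=2k\ell$, and let $|\gamma-\gamma'|\le k/\ell$. We seek a copy with the same end points. A small change of $\gamma'$ does not affect $G_{\gamma'}$ on a prescribed bounded set. Hence we may assume that no point of the segment $[\gamma,\gamma']$ lies on two distinct singular hyperplanes.

We move the phase along this segment and maintain a copy of $\pi$ in the current graph. Suppose that the phase crosses a singular hyperplane, and let $\sigma$ be the reflection in the corresponding mirror. On any bounded set, the graphs of nearby regular phases take just two values, $G_-$ and $G_+$, according to the side of the hyperplane. By Lemma~\ref{facts}(iv), they agree outside the $\kappa$-neighbourhood $U$ of the mirror. Since $\sigma^*$ exchanges the two sides, $\sigma G_-=G_+$.

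A piece that misses $U$ is kept. Any other piece is cut one step before its first visit to $U$ and one step after its last visit, or at its ends if there is no such step, and $\sigma$ is applied to the middle part. The result is a copy in $G_+$. This operation at most triples the number of pieces and lengthens each gap by at most $4(\kappa+l)$. All pieces still have diameter at most $D$. Therefore the radius of a ball containing the copy grows by at most $2D$. Moreover, $\sigma^*$ fixes the current phase. So for each isometry $g$ in use, the distance from $g^*\gamma$ to the current phase never exceeds the distance travelled.

It remains to bound the number of operations. Suppose that the copy lies in a ball of radius $R\ge D$, and let the phase travel a distance $1/(4\kappa D)$. Put $R':=4R+4\kappa D$. By Lemma~\ref{facts}(ii), at most $\kappa+R'/(4D)$ of the mirrors encountered meet the concentric ball of radius $R'$. Together they enlarge the radius to at most $R+2\kappa D+R'/2=R'-R$. Hence no other mirror affects the copy. The whole segment consists of at most $8\kappa k^2+1$ such stretches, which completes the proof.
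\end{proof}

A walk can be made to bridge any distance that is small compared with its diameter.

\begin{lemma}\label{link}
There is $c_1\in\,]0,1]$ such that for every $K$ there is $k$ with the following property. Let $\ell\ge k$, and let $\pi$ be a walk in $G_\gamma$ from $x$ to $y$ with diameter in $[\ell,K\ell]$. Let $T,T'\in M_0$ satisfy
\[
|\gamma+T^*-\gamma'|\le K/\ell,\quad |\gamma+T'^*-\gamma'|\le K/\ell,\quad |(x+T)-(y+T')|\le c_1\ell .
\]
Then $\pi$ has a $k$-copy in $G_{\gamma'}$ at scale $\ell$ from $x+T$ to $y+T'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{transport}, a formal copy suffices. We first describe an elementary move. Take a formal copy from $x'$ to $y'$ and a root $\alpha$ with $h:=\langle y'-x',\alpha\rangle\ge c\ell$, for some fixed $c>0$. Let $t\in M_\alpha$ satisfy $0\le\langle t,\alpha\rangle\le3h/2$ and $|t^*|=O(1/\ell)$. Measure height from $x'$ in the direction $\alpha$. By Lemma~\ref{facts}(i), there is a mirror orthogonal to $\alpha$, at a height $h'\in[3h/4,h]$, whose dual passes within $O(1/\ell)$ of $\gamma'$.

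Cut the copy where it first reaches the heights $h'-|t|/2$ and $h'$. Translate the first part by $t$, reflect the second in the mirror, and keep the third. The translation and the reflection agree at the lower height, and the reflection is the identity at the upper one. So the gaps remain bounded, and we obtain a formal copy from $x'+t$ to $y'$.

Now suppose that $|y-x|\ge\ell/4$, and start with the formal copy $\pi+T'$. Use coordinates with respect to $\alpha_1,\dots,\alpha_d$. By (M3), there is a root $\alpha$ with no vanishing coordinate and with $\langle y-x,\alpha\rangle\ge c\ell$. The numbers $u\in[0,c\ell]$ for which some coordinate of $y-x-u\alpha$ has modulus less than $4c_1\ell$ form at most $d$ intervals, of total length $O(c_1\ell)$. For small $c_1$, Lemma~\ref{facts}(i) therefore provides $t_0=u\alpha\in M_0$, with $u\in[0,c\ell]$ outside these intervals and $|t_0^*|=O(1/\ell)$. Apply the move with $t_0$. Next, write
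\[
T-T'-t_0=(y-x-t_0)+(x+T-y-T')=t_1+\dots+t_d,\qquad t_i\in M_{\alpha_i}.
\]
The $i$-th coordinate of this vector is between $1/2$ and $3/2$ times that of $y-x-t_0$. Also $|t_i^*|=O(1/\ell)$, since the $\alpha_i^*$ are linearly independent. The moves with $t_1,\dots,t_d$ thus give the desired copy. This argument only requires $|x+T-y-T'|\le2c_1\ell$.

If $|y-x|<\ell/4$, cut $\pi$ at a vertex $w$ with $|w-x|\ge\ell/2$. Choose $T''\in M_0$ with $|w+T''-x-T|\le c_1\ell$ and $|\gamma+T''^*-\gamma'|=O(1/\ell)$, and apply the preceding argument to both halves.
\end{proof}

Put $\Lambda:=144/c_1$. A walk is an \emph{$R$-hairpin} around $a\in\RR^d$ if it lies in $B_R(a)$, leaves $B_{R/2}(a)$, and has both end points at a distance from $a$ between $R/\Lambda$ and $2R/\Lambda$. A hairpin can be moved away from $a$.

\begin{lemma}\label{hairpin}
There is $k_0$ such that, for $R\ge k_0$, every $R$-hairpin around $a$ in $G_\gamma$ has a $k_0$-copy in $G_\gamma$ at scale $R$, with the same end points, that lies in the shell
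\[
\Sigma_R:=\{z: R/(2\Lambda)\le|z-a|\le k_0R\}.
\]
\end{lemma}

\begin{proof}
Let $k$ be given by Lemma~\ref{link} for $K=4\kappa/c_1$, and put $b:=R/\Lambda$ and $\ell:=b/(2k+2)$. Cut the hairpin at vertices $w_0,\dots,w_j$, including its end points, into pieces with diameters in $[\ell,3\ell]$. Then $j\ge R/(12\ell)$. The end points are joined by a curve of length at most $6b$ that keeps distance at least $b$ from $a$. By the choice of $\Lambda$, there are points $a_0=w_0,a_1,\dots,a_j=w_j$ on this curve with $|a_i-a_{i-1}|\le c_1\ell/2$.

Choose $T_i\in M_0$ with $|w_i+T_i-a_i|\le c_1\ell/4$ and $|T_i^*|\le K/\ell$, taking $T_0=T_j=0$. By Lemma~\ref{link}, the $i$-th piece has a copy from $w_{i-1}+T_{i-1}$ to $w_i+T_i$, which lies within $b/2$ of the curve. This proves the lemma as long as $j$ does not exceed a constant $2j_0$.

If $j>2j_0$, treat the part between $w_{j_0}$ and $w_{j-j_0}$ as a single piece, and translate it by some $T\in M_0$ with $|T^*|\le K/\ell$. By Lemma~\ref{transport}, it has a copy from $w_{j_0}+T$ to $w_{j-j_0}+T$ inside $B_{k'R}(a+T)$, where $k'\ge1$ depends neither on $j_0$ nor on $T$. Take $(k'+2)R\le|T|\le(k'+3)R$. For a sufficiently large constant $j_0$, the first $j_0$ pieces can be laid out as before along a curve from $w_0$ to $w_{j_0}+T$, and the last $j_0$ pieces along a curve from $w_{j-j_0}+T$ to $w_j$.
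\end{proof}

\section{Percolation estimates}\label{sec:est}

We write $\PP^p_G$, or $\PP^p$, for Bernoulli bond percolation, and $\tau_H^p(x,y)$ for the probability that $x$ and $y$ are connected in a subgraph $H$. Russo's formula and the Harris and BK inequalities can be found in \cite[Ch.~2]{Gri}. We also use the square-root trick: if a union of $m$ increasing events has probability at least $1-\delta$, one of them has probability at least $1-\delta^{1/m}$. We recall two further elementary devices.

\emph{Splitting} \cite{BK}. Consider a finite family of witnesses, each of which requires certain independent Bernoulli variables to be open. Replace each variable by several independent copies, and let each witness use just one copy of each variable it needs. Then the probability that some witness is open does not decrease. Indeed, split one variable at a time and condition on the rest. Unless the event is already decided, it originally required that variable, and it now requires any one of a non-empty set of copies.

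\emph{Thinning.} Suppose that a group of independent variables is open with probability $a$. Suppose also that, given all other variables, an event either holds already or requires just one open variable from a certain subset of the group. Its conditional failure probability is then $(1-a)^N$, for some $N\in\{0,1,\dots,\infty\}$. If $a$ is lowered to $a'$, Jensen's inequality shows that the failure probability $u$ increases to at most $u^\theta$, where $\theta=\ln(1-a')/\ln(1-a)$.

A \emph{route} is a walk divided into at most four stretches, each with a colour in $\{1,2,3\}$, such that no edge occurs twice with the same colour. Given three independent percolation configurations, one for each colour, a route is \emph{open} if each stretch is open in the configuration of its colour. We denote the joint law again by $\PP^p$. Self-avoiding paths are regarded as routes of colour $1$.

\begin{lemma}\label{chain}
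For every $k$ there is $C$ with the following property. Let $\cR$ be a finite family of routes in $G_\gamma$, each with more than $k+3$ edges. Let $A,B$ be vertex sets of $G_{\gamma'}$, let $\Omega\subset\RR^d$ be bounded, and let $\cG\subset\Gamma$ have at most $k$ elements. Suppose that each route in $\cR$ can be cut into at most $k$ pieces whose images under elements of $\cG$ are walks in $G_{\gamma'}\wedge\Omega$ and lead from a vertex of $A$ to a vertex of $B$ with gaps at most $k$.

Let $H$ be the restriction of $G_{\gamma'}$ to the $C$-neighbourhood of $\Omega$. Then, for $\eta>0$ with $p+2\eta\le1$,
\begin{equation}\label{chain-eq}
\PP^{p+\eta}(A\not\lra B\text{ in }H)\le\PP^p(\text{no route in $\cR$ is open})^{\eta^C}.
\end{equation}
In particular, the connection probability is at least $\eta^C\,\PP^p(\text{some route in $\cR$ is open})$. Both bounds persist if the edges that meet $A\cup B$ are open only with probability $\eta$.
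\end{lemma}

\begin{proof}
Subdivide the pieces so that each has one colour, and discard those with fewer than two edges. At least one piece remains, and the hypotheses still hold with a larger $k$. Fix a list $g_1,\dots,g_m$ of isometries, each labelled by a colour, that contains every possible sequence of at most $k$ labelled elements of $\cG$ as a subsequence. Its length $m$ is bounded in terms of $k$. Assign the pieces of each route to increasing positions in this list.

We split the edge variables, using three fresh configurations for each position $i$: one for the first edge of a piece, one for its interior edges, and one for its last edge. Transport these configurations to $H$ by $g_i$, and complete them by further independent variables. We obtain $3m$ independent $p$-percolations on $H$.

Now grow a vertex set $Y$, starting from the vertices of $A$ in $H$. For each $i$, perform a jump, a flow and another jump, using the three configurations in turn. A \emph{flow} adds all vertices joined to $Y$ by an open path. A \emph{jump} considers every open edge of $G_{\gamma'}\wedge\Omega$ within distance $k$ of $Y$, and adds all vertices within distance $k$ of that edge. If some route is open after splitting, then $Y$ reaches $B$. So the failure probability of this process is at most $\PP^p(\text{no route is open})$.

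We thin the $3m$ steps in chronological order. In a jump, we lower the parameter of all edges to some small $a'$. In a flow, we do so for the edges that leave the current set $Y$. Thinning applies in both cases, because the later steps, which are still unmodified, map unions of sets to unions of their images. If $a'$ is a fixed power of $\eta$, the new failure probability is bounded by the right-hand side of \eqref{chain-eq}. (If $p\le a'$, no thinning is needed.)

In the thinned process, an edge examined with parameter $p$ has no end point in $Y$ before the flow, and has one afterwards. It is therefore examined in this way at most once, and all flows can share one $p$-percolation. The remaining variables are realised by sprinkling. For each jump and each edge $f$ of $G_{\gamma'}\wedge\Omega$, take a separate $\eta'$-percolation on a bounded neighbourhood of $f$, and allow $f$ to be open in that jump only if the whole neighbourhood is open. By Lemma~\ref{facts}(v), the neighbourhood can be chosen so that this connects the vertices added by the jump to $Y$. Each edge of $H$ takes part in boundedly many of these sprinklings. We can thus choose $\eta'$ and $a'$ as fixed powers of $\eta$ such that the union of all configurations is dominated by $\PP^{p+\eta}$. In this union, all of $Y$ is connected to $A$. This proves \eqref{chain-eq}.

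The second bound follows from $1-(1-u)^\theta\ge\theta u$. For the last claim, we may assume $A\cap B=\varnothing$. Thin first the edges leaving $A$, and then the remaining edges entering $B$. Only one edge of each kind is needed for a connection.
\end{proof}

By Lemma~\ref{facts}(iii), the isometries in $k$-copies at scale $\ell$ between two given balls of radius $O(\ell)$ belong to a set of bounded size. So Lemma~\ref{chain} applies to such copies, and to concatenations of boundedly many of them.

The next estimate holds on every finite graph $H$.

\begin{lemma}\label{pivotal}
Let $\tau^p_H(x,y)\ge e^{-n}$ with $n>0$, let $p<p+\eta<1$, and put $N:=\lceil2n/\eta\rceil$. Let $\cQ$ be a set of ordered pairs of vertices. Suppose that every sequence
\[
x=z_0,\,w_0,\,z_1,\,w_1,\,\dots,\,z_j,\,w_j=y,\qquad j<N,
\]
in which $w_{i-1}$ is adjacent to $z_i$ for all $i\ge1$, has some $(z_i,w_i)\in\cQ$. Then $\tau_H^{p+\eta}(z,w)\ge1/(2N^2)$ for some $(z,w)\in\cQ$.
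\end{lemma}

\begin{proof}
By Russo's formula, there is $q\in[p,p+\eta]$ at which the expected number of pivotal edges, given $x\lra y$, is at most $n/\eta$. So with conditional probability at least $1/2$ there are fewer than $N$ of them. All open paths from $x$ to $y$ traverse them in the same order and direction. Attach permanently open auxiliary edges $(x_0,x)$ and $(y,y_0)$, which serve as the first and the last pivotal edge.

For distinct oriented edges $f=(w',z)$ and $f'=(w,z')$, let $\cE(f,f')$ be the following event: $x\lra y$, both edges are pivotal in this order and direction, and fewer than $N$ pivotal edges of $H$ lie outside the part strictly between them. At most $N^2$ of these events occur simultaneously.

Let $A$ and $B$ be the clusters of $x_0$ and $y_0$ after removal of $f$ and $f'$. Condition on $A$, $B$ and the states of all edges that meet them. If these data are compatible with $\cE(f,f')$, that event is equivalent to $z\lra w$ in $H':=H-(A\cup B)$, where the edges are still independent. If $f$ and $f'$ are consecutive pivotal edges, Menger's theorem gives two edge-disjoint open paths from $z$ to $w$ in $H'$. By the BK inequality, this has probability at most $\tau^q_{H'}(z,w)^2$. Hence
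\[
\PP^q\bigl(\cE(f,f'),\ f\text{ and }f'\text{ consecutive}\bigr)\le\tau^q_H(z,w)\,\PP^q\bigl(\cE(f,f')\bigr).
\]
Summing over all $f,f'$ with $(z,w)\in\cQ$ gives $\frac12\le N^2\max_{\cQ}\tau_H^q$.
\end{proof}

Let $p_->0$ be the supremum of all $p$ for which there is $L>0$ such that
\begin{equation}\label{hammersley}
\sum_{y:\,L\le|y-x|\le L+l}\PP^p_{G_\gamma}\bigl(x\lra y\text{ in }B_{L+l}(x)\bigr)\le\frac12
\end{equation}
for all regular $\gamma$ and all vertices $x$ of $G_\gamma$. We iterate Lemma~\ref{pivotal} in two ways.

\begin{lemma}\label{tubes}
There is $K_0\ge2$ with the following property. For every $p\in\,]p_-,1[$ there is $c>0$ such that
\[
\PP^p_{G_\gamma}\bigl(x\lra y\text{ in }B_{K_0|x-y|}(x)\bigr)\ge c
\]
holds for suitable $\gamma,x,y$ with arbitrarily large $|x-y|$.
\end{lemma}

\begin{proof}
Call $(\gamma,x,y)$ a $(q,n)$-tube of length $|x-y|$ if the displayed probability, at parameter $q$, is at least $e^{-n}$. Fix $q_0\in\,]p_-,p[$. Since \eqref{hammersley} fails at $q_0$, there are $(q_0,n_0)$-tubes of arbitrarily large length $L_0$, with $n_0=(d+1)\ln L_0$.

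Take a $(q,n)$-tube of length $L$, with $n$ and $L/n^2$ large. Apply Lemma~\ref{pivotal} with $\eta=1/n$, so that $N\le3n^2$. It gives vertices $z,w$ with $|z-w|\ge L/(6n^2)$ that are connected in the same ball with probability at least $1/(18n^4)$. The diameters of the connecting paths range over $O(\ln n)$ dyadic scales. So for some $\ell\ge L/(6n^2)$, with probability at least $n^{-5}$ there is an open path from $z$ to $w$ with diameter in $[\ell,2\ell]$.

Choose $T\in M_0$ with $|T^*|\le4\kappa/(c_1\ell)$ and $c_1\ell/2\le|z+T-w|\le c_1\ell$. Lemmas~\ref{link} and~\ref{chain} connect a vertex near $z+T$ to $w$, at parameter $q+2/n$, with probability at least $n^{-C}$. The connection lies in a ball of radius $O(\ell)$, with a constant that does not depend on $K_0$. This fixes $K_0$, and we have found a $(q+2/n,C\ln n)$-tube of length at least $c'L/n^2$.

Choose $n_*$ so large that $C\ln n\le n/2$ for $n\ge n_*$, and that $q_0+6/n_*\le p$. Repeat the step until $n<n_*$. The parameter increases by at most $4/n_*$. There are at most $\log_2n_0$ steps, so the length stays above $\sqrt{L_0}$ if $L_0$ is large. The claim follows with $c=e^{-n_*}$.
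\end{proof}

\begin{lemma}\label{return}
For every $\eta>0$ there is $c_0>0$ such that for every $\beta>0$ there is $\Lambda'$ with the following property. Let $H$ be a finite subgraph of $G_\gamma$, let $a\in\RR^d$, $b\ge l$ and $p+\eta<1$, and write $\|z\|:=\max\{b,|z-a|\}$. Suppose that $\tau^p_H(x,y)\ge\beta$, where $\|x\|=b$ and $\|y\|\ge\Lambda'b$. Then $H$ has vertices $z,w$ with
\begin{equation}\label{return-eq}
\|z\|\le\Lambda'b,\qquad\|w\|\ge\Lambda\|z\|,\qquad\tau_H^{p+\eta}(z,w)\ge c_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau^q_H(x,y)\ge e^{-n}$ with $n$ large. Let $N=\lceil2n^2\rceil$ and $Q\ge1$, and assume that $\|y\|\ge(2Q)^N\|x\|$. Along an edge, $\|\cdot\|$ changes at most by a factor $2$. So every sequence as in Lemma~\ref{pivotal} has a first index $i$ with $\|w_i\|\ge Q\|z_i\|$, and $\|z_i\|\le(2Q)^N\|x\|$ for this index. The lemma provides a pair with these two properties and with $\tau_H^{q+1/n}\ge e^{-5\ln n}$.

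Repeat this step until $n$ falls below a constant $n_*(\eta)$, chosen so that the parameter increases by at most $\eta$ in total. Put $c_0:=e^{-n_*}$. The finitely many values of $n$ that occur depend only on $\beta$ and $\eta$. We can therefore choose the ratios $Q$ backwards, starting with $Q=\Lambda$ in the last step. For $\Lambda'$ we take $\Lambda$ times the product of the factors $(2Q)^N$.
\end{proof}

\section{Sharpness of the phase transition and Lifshits tails}\label{sec:main}

Let $C_v$ denote the open cluster of a vertex $v$.

\begin{theorem}\label{main}
Let $X$ be the hull of a mirror quasicrystal. Then there is $p_c\in\,]0,1[$ with the following properties.
\begin{enumerate}
\item[(i)] For every $p<p_c$ there are $C,c>0$ such that
\[
\PP_G^p(|C_v|\ge n)\le Ce^{-cn}
\]
for all $G\in X$, all vertices $v$ of $G$ and all $n$.
\item[(ii)] For every $p>p_c$ there are $w,c>0$ such that
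\[
\PP_G^p(v\lra\infty\text{ within distance $w$ of }\Pi)\ge c
\]
for all $G\in X$, all vertices $v$ of $G$ and all two-dimensional planes $\Pi\ni v$.
\end{enumerate}
In particular, every $G\in X$ has critical probability $p_c$.
\end{theorem}

The hull of a regular model set is minimal and carries a unique translation-invariant probability measure $\mu$. Let $\Delta$ be the graph Laplacian of the percolation subgraph. Its integrated density of states, as defined in \cite{MR}, is
\begin{equation}\label{ids}
N(E)=\frac1{\vol(B)}\int_Xd\mu(G)\int d\PP_G^p\sum_{v\in B}\langle\delta_v,\chi_{[0,E]}(\Delta)\delta_v\rangle ,
\end{equation}
where $B$ is any ball and the sum runs over the vertices of $G$.

\begin{theorem}\label{spectral}
For a mirror quasicrystal and every $p\in\,]0,p_c[$,
\[
\lim_{E\downarrow0}\frac{\ln\bigl|\ln[N(E)-N(0)]\bigr|}{\ln E}=-\frac12 .
\]
For every $p>p_c$ there is $c>0$ such that $N(E)-N(0)\ge cE^{d/2}$ for all small $E>0$.
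\end{theorem}

\begin{remarks}
(i) Theorem~\ref{main} has no exceptional set of graphs. It applies also to the singular tilings in the hull.

(ii) For mirror quasicrystals, Theorem~\ref{spectral} extends \cite[Thm.~5.2]{MR} to the whole subcritical phase, and it shows that $p_c$ is the threshold for Lifshits behaviour.

(iii) We make no claim at $p=p_c$, nor for cut-and-project graphs outside Definition~\ref{def:mirror}.
\end{remarks}

Let $p_+$ be the infimum of all $p$ for which the conclusion of Theorem~\ref{main}(ii) holds. Our aim is to show that $p_+=p_-$. We use the theorem of Liggett, Schonmann and Stacey \cite{LSS}: a bond process on $\ZZ^2$ with a given range of dependence dominates Bernoulli percolation of any prescribed density below one, provided its marginals are close enough to one. Applied to bounded paths between vertices near the sites of a square grid in $\Pi$, which exist by Lemma~\ref{facts}(v), it shows that $p_+<1$. It also gives a finite-size criterion, whose use of open seeds follows \cite{GM}.

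\begin{lemma}\label{criterion}
For all $K,\eta>0$ there is $\delta>0$ such that for every $r$ there is $\rho_0$ with the following property. Let $\rho\ge\rho_0$, $p+2\eta\le1$ and $x,y\in\RR^d$. Suppose that, with $\PP^p$-probability at least $1-\delta$, there is an open route in $G_\gamma\wedge B_{K\rho}(x)$ from $B_r(x)$ to $B_r(y)$ with diameter at least $\rho$. Then $p+2\eta\ge p_+$.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $K$, and we may assume that $r$ is large. Let $r'$ belong to $2r$ by Lemma~\ref{facts}(v). Choose scales $\ell_i=10^i\ell_0$, $1\le i\le m'$, with $\ell_0$ much larger than $r'/c_1$. We take $\rho_0$ much larger than $\ell_{m'}/c_1$.

By Lemma~\ref{facts}(i), there are sets $\cT_i\subset M_0$ of at most $C$ vectors $t$, each with $\ell_i/2\le|t|\le2\ell_i$ and $|t^*|\le C/\ell_i$, such that every vector of length in $[\ell_i,\ell_i+l]$ is within $c_1\ell_i/4$ of $\cT_i$. For a route as in the hypothesis, let $u$ be its first vertex outside $B_{\ell_i}(x)$, and $u'$ its last vertex outside $B_{\ell_j}(y)$. We say that it has \emph{type} $(t,t')\in\cT_i\times\cT_j$ if
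\[
|x+t-u|\le c_1\ell_i/4,\qquad|y+t'-u'|\le c_1\ell_j/4 .
\]
By the square-root trick, for each $(i,j)$ there is a type that occurs with probability at least $1-\delta^{1/C}$. Number the elements of each $\cT_i$, and colour $(i,j)$ by the two numbers of such a type. Given $m$, the bipartite Ramsey theorem provides, for large $m'$, a monochromatic product $I\times J$ with $|I|=|J|=m$. On it, the chosen types have the form $(t_i,t'_j)$.

Let $G\in X$, and let $\Pi$ be a plane through a vertex $v$. After a translation, $G$ is a local limit of graphs whose phases converge to some $\gamma'$. On bounded sets we may replace $G$ by one of these. Take a square grid in $\Pi$ with mesh $c_1\rho/8$ and a site at $v$. Put $x_z:=x$ for even sites $z$, and $x_z:=y$ for odd ones. Choose $T_z\in M_0$ with
\[
|x_z+T_z-z|\le c_1\rho/16,\qquad|\gamma+T_z^*-\gamma'|\le C/\rho .
\]
The \emph{seeds} at $z$ are the balls of radius $2r$ around the points $x+T_z+t_i$, $i\in I$, if $z$ is even, and around $y+T_z+t'_j$, $j\in J$, if $z$ is odd.

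Let $z$ be even, let $z'$ be a neighbouring site, and cut a route of type $(t_i,t_j')$ at $u$ and $u'$. Apply Lemma~\ref{link} to its three parts, at the scales $\ell_i/2$, $\rho/2$ and $\ell_j/2$, with the pairs of translations
\[
(T_z+t_i,\,T_z),\qquad(T_z,\,T_{z'}),\qquad(T_{z'},\,T_{z'}+t'_j).
\]
The resulting copies lead from the $i$-th seed at $z$ to the $j$-th seed at $z'$. By Lemma~\ref{chain}, any given seed at $z$ is connected to any given seed at $z'$, inside $B_{C\rho}(z)$, with $\PP^{p+\eta}_G$-probability at least $1-\delta^{\eta^C/C}$.

Add an independent $\eta$-percolation. Call a seed open if all edges in the concentric ball of radius $r'$ are open in it. At each site these $m$ events are independent, and their probabilities are bounded below in terms of $r$ and $\eta$. Select the first open seed at each site. Call a bond $\{z,z'\}$ good if both sites have an open seed and the selected seeds are connected as above. The range of dependence, in grid units, is bounded in terms of $K$. The marginals are as close to one as we wish, if $\delta=\delta(K,\eta)$ is small and $m=m(K,\eta,r)$ is large.

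By \cite{LSS}, the site $v$ lies in an infinite cluster of good bonds with probability at least $1/2$. Such a cluster yields an infinite open path that starts within $C\rho$ of $v$ and stays within $C\rho$ of $\Pi$. Lemma~\ref{facts}(v) and the Harris inequality connect it to the vertex $v$ with uniformly positive probability.
\end{proof}

We also need Friedgut's junta theorem \cite{Fri}, in the following form. Let $q$ range over a compact subinterval of $]0,1[$. For all $I,\delta>0$ there is $k$ such that every event on a finite product space with total influence at most $I$ under $\PP^q$ differs with probability at most $\delta$ from an event determined by $k$ coordinates. By Russo's formula, every parameter interval of length $\eta$ contains a point at which a given increasing event has total influence at most $1/\eta$.

\begin{lemma}\label{block}
For all $K,\eta,\beta>0$ there is $k$ such that for every $r$ there is $\rho_0$ with the following property. Let $p_-\le p<p_+-3\eta$, $\rho\ge\rho_0$ and $x,y\in\RR^d$, and put $U:=B_r(x)\cup B_r(y)$. Consider the routes in $G_\gamma\wedge B_{K\rho}(x)$ that start and end in $U$ and reach distance at least $2\rho$ from $\{x,y\}$.

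Then there is a set $F$ of at most $k$ edges, none with both end points in $U$, such that the $\PP^p$-probability that one of these routes is open and avoids $F$ is at most $\beta$.
\end{lemma}

\begin{proof}
Let $\cW$ be the event that one of the routes is open. By passing to an excursion from $U$, we see that $\cW$ does not depend on edges with both end points in $U$. For some $q\in[p,p+\eta]$, the junta theorem approximates $\cW$ within $\delta'$ by an event $\cW'$ that depends on at most $k(\eta,\delta')$ edges. Let $F$ consist of those of them that have an end point outside $U$.

If the assertion fails, then $\cW$ has conditional probability at least $\beta$ for every state of these edges. Hence $\beta\,\PP^q(\cW'^c)\le\delta'$, and $\PP^q(\cW)\ge1-\delta'-\delta'/\beta$. Apply the square-root trick to the four choices of the initial and the final ball. If $\delta'=\delta'(K,\eta,\beta)$ is small, one of them satisfies the hypothesis of Lemma~\ref{criterion}, with $3K$ in place of $K$. This gives $q+2\eta\ge p_+$, a contradiction.
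\end{proof}

It is essential that $k$ does not depend on $r$. The next lemma, which is proved in Section~\ref{sec:bypass}, says that an edge far from both end points can be dispensed with.

\begin{lemma}\label{bypass}
For all $K,k,\eta,\delta,\varepsilon>0$ there is $r$ with the following property. Let $p_-\le p<p_+-4\eta$ and $1\le K'\le K$. Let $x,y$ be vertices of $G_\gamma$ with $L:=|x-y|\ge r$, let $F$ be a set of at most $k$ edges, and let $f$ be an edge whose end points have distance at least $r$ from $x$ and $y$. Put
\[
H:=\bigl(G_\gamma\wedge B_{K'L}(x)\bigr)-F,\qquad H^+:=\bigl(G_\gamma\wedge B_{(K'+\varepsilon)L}(x)\bigr)-F-f .
\]
Then $\tau_{H^+}^{p+3\eta}(x,y)\ge\tau_H^p(x,y)-5\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p<p_-$. Condition \eqref{hammersley} is local, so it holds on all of $X$. By the BK inequality, $C_v$ reaches distance $j(L+l)$ with probability at most $2^{-j}$. Thus the mean cluster size is bounded, uniformly in $G$ and $v$. The tree-graph inequalities \cite{AN} turn such a uniform bound into a uniform exponential tail for $|C_v|$; see \cite[Thm.~6.75]{Gri} and the proof of \cite[Thm.~7.4]{MR}. So the conclusion of (i) holds below $p_-$, and $0<p_-\le p_+<1$. It remains to prove that $p_-=p_+$.

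Suppose that $p_-<p<p'<p_+$, and let $c$ be given by Lemma~\ref{tubes} for $p$. Choose $\eta_0>0$ with $p'+3\eta_0<p_+$. Let $k\ge1$ be given by Lemma~\ref{block} for $K=5(K_0+1)$, $\eta_0$ and $\beta=c/2$. Then let $r$ be given by Lemma~\ref{bypass} for this $k$ and
\[
K=K_0+1,\qquad\eta=\min\Bigl\{\eta_0,\frac{p'-p}{3k}\Bigr\},\qquad\delta=\frac c{20k},\qquad\varepsilon=\frac1k .
\]
Take $\gamma,x,y$ from Lemma~\ref{tubes} with $L=|x-y|$ sufficiently large. Every path from $x$ to $y$ reaches distance $2L/5$ from $\{x,y\}$. So Lemma~\ref{block}, with $\rho=L/5$ and balls of radius $r+l$, gives a set $F$ of at most $k$ edges such that
\[
\PP^{p'}\bigl(x\lra y\text{ in }B_{(K_0+1)L}(x)\text{ without using }F\bigr)\le c/2 .
\]
The end points of these edges have distance at least $r$ from $x$ and $y$. Removing them one at a time by Lemma~\ref{bypass}, we find that the same probability is at least $c-5k\delta=3c/4$. This is a contradiction.
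\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectral}]
By \cite[Lemma~5.4]{MR}, the decay in Theorem~\ref{main}(i) implies $N(E)-N(0)\le C\exp(-cE^{-1/2})$. By \cite[Lemma~5.5]{MR}, a lower bound of the same form holds for small $E$ whenever the infinite components of the base graphs have positive density. This is the case by (M4), and the first claim follows.

Let $p>p_c$. Put $\varphi(v):=\max\{0,1-|v|/L\}$ if $|C_v|=\infty$, and $\varphi(v):=0$ otherwise. Then $\|\varphi\|^2\le CL^d$ and $\langle\varphi,\Delta\varphi\rangle\le CL^{d-2}$. By Theorem~\ref{main}(ii), the expectation of $\|\varphi\|^2$ is at least $cL^d$ for large $L$. The kernel of $\Delta$ is spanned by the indicator functions of finite clusters, so it is orthogonal to $\varphi$. With $P:=\chi_{]0,E]}(\Delta)$, we obtain
\[
\sum_{v\in B_L(0)}\langle\delta_v,P\delta_v\rangle\ge\frac{\langle\varphi,P\varphi\rangle}{CL^d}\ge\frac{\|\varphi\|^2-CL^{d-2}/E}{CL^d}.
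\]
If $L$ is a large multiple of $E^{-1/2}$, the expectation of the right-hand side is bounded away from zero. The second claim now follows from \eqref{ids}.
\end{proof}

\section{Proof of Lemma~\ref{bypass}}\label{sec:bypass}

A straight path through $f$ cannot be rerouted by rearranging it, because it has no length to spare. We gain length by inserting an independent loop. This creates a hairpin, which Lemma~\ref{hairpin} moves into a shell around $f$. The procedure loses a constant factor in probability, and the junta theorem is used to recover it.

We may assume that $f$ is an edge of $H$. Let $a$ be an end point of $f$. With $H$ and $H^+$ fixed, the argument is symmetric in $x$ and $y$. So let $|x-a|\le|y-a|$, which implies $|y-a|\ge L/2$. The \emph{height} of a walk is its maximal distance from $a$.

\subsection*{Step 1: Choice of constants}
All constants below depend only on $K,k,\eta,\delta,\varepsilon$. Let $c_0$ be given by Lemma~\ref{return}, and choose $m$ with $(1-c_0^2)^m\le\delta$. Let $c_2=c_2(\eta)\in\,]0,1]$ be the constant in \eqref{shells} below.

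Consider the event $\cU:=\{x\lra y\text{ in }H^+\}$. By the junta theorem, there are $q\in[p+2\eta,p+3\eta]$, an edge set $J$ of bounded size, and an event $\cU'$ determined by $J$, such that
\begin{equation}\label{junta}
\PP^q(\cU\,\triangle\,\cU')\le c_2\delta/m .
\end{equation}
The \emph{marked radii} are $|x-a|$, $L$, and the distances from $a$ to the end points of the edges in $J\cup F$. Their number is at most a constant $k_1$. The \emph{band} of a marked radius $\rho$ is $[\rho/K_1,K_1\rho]$, and a number in $]0,2KL]$ is \emph{free} if it lies in no band. A power $R$ of $2$ is \emph{admissible} if $R\ge b_0$ and $]R/2,R]$ contains a free number.

We choose $K_1\ge\max\{2K,\Lambda\}$ and $b_0\ge\Lambda l$ so large that the following holds for all admissible $R$. First, $R<L/2$, and Lemmas~\ref{hairpin} and~\ref{chain} apply to $R$-hairpins. Second, the bounded neighbourhood $\Sigma_R^+$ of the shell $\Sigma_R$ required in Lemma~\ref{chain} lies in $B_{\varepsilon L}(a)$ and contains no edge of $J\cup F\cup\{f\}$. In particular, $G_\gamma\wedge\Sigma_R^+$ is a subgraph of $H^+$.

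Let $k_2$ be given by Lemma~\ref{block} for $2K_1^2$, $\eta$ and $\beta=\delta/(mk_1)$. Let $\Lambda'$ be given by Lemma~\ref{return} for
\[
\beta':=\frac{\delta}{2k_1(2k_1k_2+1)} .
\]
For $b\ge b_0$, put $r(b):=\Lambda'b+l$. Choose $\rho(b)\ge r(b)$ such that $\rho(b)/(2K_1)$ exceeds the threshold $\rho_0$ of Lemma~\ref{block} for balls of radius $r(b)$. Define $b_{i+1}:=K_1\rho(b_i)$. The intervals $]b_i/K_1,\rho(b_i)[$ are disjoint. So for some $b\in\{b_0,\dots,b_{k_1}\}$, every marked radius is either \emph{small}, meaning at most $b/K_1$, or \emph{large}, meaning at least $\rho(b)$. We take $r:=b_{k_1+1}$ in the statement of the lemma. Then $|x-a|$ and $L$ are large.

For each large marked radius $\rho$, apply Lemma~\ref{block} at parameter $p+\eta$ and scale $\rho/(2K_1)$, with both centres at $a$. Let $F'$ be the union of the resulting sets. It has at most $k_1k_2$ edges, whose end points have distance at least $\Lambda'b$ from $a$. The bands of small radii lie in $[0,b]$. Therefore
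\begin{equation}\label{blocked}
\PP^{p+\eta}\left(\begin{array}{c}\text{some open route from $B_{r(b)}(a)$ to $B_{r(b)}(a)$ avoids $F'$}\\ \text{and has a height larger than $b$ that lies in a band}\end{array}\right)\le\frac\delta m .
\end{equation}

\subsection*{Step 2: Most connections through $f$ yield a hairpin}
For a large marked radius $\rho$, put $H_\rho:=(H\wedge B_{K_1\rho}(a))-F'$. Let $Z_\rho$ be the set of vertices $z$ for which \eqref{return-eq} holds in the graph $H_\rho$, with some $w=w(z)$.

Consider a path in $H_\rho-Z_\rho$ that starts at an end point of $f$ and ends at $x$ or at an end point of an edge in $F'$. For each choice of the two ends, such an open path exists with $\PP^p$-probability less than $\beta'$. Otherwise Lemma~\ref{return}, applied to $H_\rho-Z_\rho$, would produce a vertex of $Z_\rho$ in this graph. Summing over the ends and over $\rho$, we see that the probability of any such open path is at most $\delta$.

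Let $\omega$ be a $p$-percolation on $H$, and take $m$ independent pairs of $(p+\eta)$-percolations for the colours $2$ and $3$. Suppose that $\omega$ contains none of the paths just considered, and that $x\lra y$ in $H$ but not in $H-f$. Choose an open self-avoiding path $\pi$ from $y$ to $x$ by a fixed rule. Let $\pi'$ be its part after $f$, and let $h\ge|x-a|$ be the height of $\pi'$.

\emph{Case 1: $h$ is free.} Then $h>K_1|x-a|$. Let $R$ be the power of $2$ with $h\in\,]R/2,R]$. It is admissible. After attaining its height, $\pi'$ returns to $x\in B_{R/\Lambda}(a)$. On the way it visits a vertex $u$ with $R/\Lambda\le|u-a|\le2R/\Lambda$.

\emph{Case 2: $h$ lies in the band of a marked radius $\rho$.} This radius is large, since $h>b$. By our assumption on $\omega$, the path $\pi'$ visits some $z\in Z_\rho$ before it uses an edge of $F'$. Choose $\rho$ and $z$ by a fixed rule. With conditional probability at least $1-\delta$, one of the $m$ pairs connects $z$ to $w(z)$ in $H_\rho$ in both colours. Insert at $z$ the loop that goes to $w(z)$ in colour $2$ and returns in colour $3$.

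The route from the start of $\pi'$ to the end of this loop avoids $F'$ and has both ends in $B_{r(b)}(a)$. Its height $h'$ satisfies $b<\Lambda\|z\|\le h'\le K_1\rho$. By \eqref{blocked}, applied to each of the $m$ pairs, $h'$ is free outside an event of probability at most $\delta$. In that case $h'<\rho/K_1\le h$. Let $R$ be the admissible power of $2$ with $h'\in\,]R/2,R]$. Then $|z-a|\le R/\Lambda$, and $\pi'$ attains its height $h>R/2$ only after $z$. Let $u$ be its first vertex from $z$ onwards with $|u-a|\ge R/\Lambda$.

In both cases, follow $\pi$ backwards from $f$ towards $y$, up to the first vertex $u'$ with $|u'-a|\ge R/\Lambda$. The part of $\pi$ from $u'$ to $u$, including the loop in Case~2, is a route and an $R$-hairpin around $a$.

We have shown that, with probability at least $\tau^p_H(x,y)-3\delta$, one of two things happens. Either $x\lra y$ in $H-f$, or there is an open $R$-hairpin, with $R$ admissible, whose part of colour $1$ contains $f$ and is a subpath of an open self-avoiding path from $y$ to $x$.

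Now condition on the colours $2$ and $3$, and split $\omega$ into independent configurations $\omega^0$ and $\omega^1$. Use $\omega^1$ for the part of colour $1$ of the hairpin. Use $\omega^0$ for the rest of the path, and for the whole path in the first alternative. Let $A$ and $B$ be the clusters of $x$ and $y$ in $\omega^0$ on $H-f$. Let $\cE$ be the event that $A=B$, or that, for $\omega^1$ and one of the $m$ pairs, some $R$-hairpin from $B$ to $A$ with admissible $R$ is an open route. By splitting,
\begin{equation}\label{split}
\PP(\cE)\ge\tau_H^p(x,y)-3\delta .
\end{equation}

\subsection*{Step 3: Rerouting}
Couple $\omega^0$ monotonically, edge by edge, with a $q$-percolation on $H^+$ that is independent of the other configurations. We evaluate $\cU$ and $\cU'$ in this $q$-percolation. Let $\cF$ be generated by $A$, $B$, the $\omega^0$-states of the edges that meet $A\cup B$, and the states of the edges in $J$ in the $q$-percolation. Given $\cF$, the edges outside $J$ are independent in the $q$-percolation. They are open with probability at least $\eta$ if they meet $A\cup B$, and with probability $q\ge p+2\eta$ otherwise.

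If $A=B$, then $\cU$ occurs. If $A\ne B$, let $s_R$ be the $\PP^{p+\eta}$-probability, for these fixed sets, that some $R$-hairpin from $B$ to $A$ is an open route. Then
\[
\PP(\cE\,|\,\cF)\le\min\Bigl\{1,\,m\sum_Rs_R\Bigr\},
\]
where the sum runs over the admissible $R$.

By Lemmas~\ref{hairpin} and~\ref{chain}, the $q$-percolation connects $A$ to $B$ inside $\Sigma_R^+$ with conditional probability at least $\eta^Cs_R$. There is a constant $j_1$ such that the sets $\Sigma_R^+$ are disjoint when $\log_2R$ runs through a residue class modulo $j_1$. Within such a class, the connections are conditionally independent. Taking the best class, we obtain
\begin{equation}\label{shells}
\PP(\cU\,|\,\cF)\ge1-\exp\Bigl(-\frac{\eta^C}{j_1}\sum_Rs_R\Bigr)\ge c_2\min\Bigl\{1,\sum_Rs_R\Bigr\},
\end{equation}
where $c_2:=\eta^C/(2j_1)$. Here $C$ and $j_1$ depend only on the quasicrystal, so the choice of constants in Step~1 is not circular.

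Thus $\PP(\cU\,|\,\cF)\ge(c_2/m)\,\PP(\cE\,|\,\cF)$ in all cases. Since $\cU'\in\cF$, it follows from \eqref{junta} that
\[
\PP(\cE\setminus\cU')\le\frac m{c_2}\,\PP(\cU\setminus\cU')\le\delta .
\]
Together with \eqref{split}, this gives
\[
\tau_{H^+}^{p+3\eta}(x,y)\ge\PP^q(\cU)\ge\PP^q(\cU')-\delta\ge\PP(\cE)-2\delta\ge\tau_H^p(x,y)-5\delta ,
\]
and the lemma is proved. \qed

\end{document}
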